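\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}


\title[Energy gap for critical $p$--Laplace equations]{An energy gap for nodal domains and application to the compactness of solutions for the critical $p$--Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<n$ and let $u\in D^{1,p}(\R^n)$ be a sign-changing solution of $-\Delta_pu=|u|^{p^*-2}u$, where $p^*:=np/(n-p)$. We prove that the energy of $u$ in each of its nodal domains exceeds the energy of an Aubin--Talenti bubble by at least a constant times a negative power of the total energy of $u$. This extends to all $p\in(1,n)$ the gap above twice the bubble energy which Weth~\cite{Wet} discovered for $p=2$, and gives a gap for any number of nodal domains. We deduce that the nontrivial solutions are compact, modulo translations and dilations, up to and slightly beyond the energy of three bubbles. No unique continuation property is needed.
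\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec1}

This paper deals with the sign-changing solutions of the problem
\begin{equation}\label{Eq1}
\left\{\begin{aligned}&-\Delta_pu=|u|^{p^*-2}u\quad\text{in }\R^n,\\
&u\in D^{1,p}(\R^n).
\end{aligned}\right.
\end{equation}
Here $1<p<n$, $p^*:=np/(n-p)$, $\Delta_pu:=\divergence(|\nabla u|^{p-2}\nabla u)$, and $D^{1,p}(\R^n)$ is the space of functions in $L^{p^*}(\R^n)$ with gradient in $L^p(\R^n)$. We write
$$p':=\frac p{p-1}\,,\qquad a:=\frac{n-p}p\,,\qquad b:=\frac{n-p}{p-1}\,,\qquad\kappa:=\big(nb^{p-1}\big)^{a/p}.$$
The basic solutions of \eqref{Eq1} are the bubbles of Aubin~\cite{Aub} and Talenti~\cite{Tal},
$$U(x):=\kappa\big(1+|x|^{p'}\big)^{-a},\qquad U_{\mu,x_0}(x):=\mu^{-a}U\big((x-x_0)/\mu\big),$$
where $\mu>0$ and $x_0\in\R^n$. We call $E(u):=\int_{\R^n}|\nabla u|^pdx$ the energy of $u$, and we set $E_0:=E(U)$. A nodal domain of $u$ is a connected component of $\{u\ne0\}$.

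\smallskip
We prove the following theorem.

\begin{theorem}\label{Th}
Let $p\in(1,n)$. There exist constants $c_0=c_0(n,p)>0$ and $N=N(n,p)\ge1$ such that
\begin{equation}\label{ThEq}
\int_\Omega|\nabla u|^pdx\ge E_0+c_0\,E(u)^{-N}
\end{equation}
for every sign-changing solution $u$ of \eqref{Eq1} and every nodal domain $\Omega$ of $u$.
\end{theorem}

In general, the last term in \eqref{ThEq} cannot be replaced by a positive constant. Indeed, when $p=2$, del~Pino--Musso--Pacard--Pistoia~\cite{DelMusPacPis} (see also Musso--Wei~\cite{MusWei}) constructed solutions made of one positive bubble and $k$ negative bubbles, and the energy of their positive part tends to $E_0$ as $k\to\infty$. We do not determine the best exponent $N$.

\smallskip
Sign-changing solutions of \eqref{Eq1} were first obtained by Ding~\cite{Din} for $p=2$, and by Clapp--Lopez Rios~\cite{ClaLop} for general $p$ and $n\ge4$. By the sharp Sobolev inequality, each nodal domain carries an energy at least $E_0$ (see Farina--Mercuri--Willem~\cite{FarMerWil}). Hence $E(u)\ge2E_0$ if $u$ changes sign. Equality never holds, but the Sobolev inequality cannot tell whether the value $2E_0$ is approached by solutions which split into two bubbles of opposite signs. For $p=2$, Weth~\cite{Wet} proved by a variant of the moving plane method that it is not. His result was carried over to the boundary Yamabe equation by Almaraz--Wang~\cite{AlmWan}. As far as we know, the question has remained open for every $p\ne2$, and a gap for individual nodal domains is new even for $p=2$. Summing \eqref{ThEq} over the nodal domains answers the question.

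\begin{corollary}\label{Cor1}
Let $p\in(1,n)$. There exists $c_1=c_1(n,p)>0$ such that every sign-changing solution $u$ of \eqref{Eq1} with at least $m$ nodal domains satisfies
$$E(u)\ge mE_0+c_1m^{1-N}.$$
In particular, the infimum of the energies of the sign-changing solutions of \eqref{Eq1} is strictly greater than $2E_0$.
\end{corollary}

The nontrivial solutions of \eqref{Eq1} which do not change sign are the functions $\pm U_{\mu,x_0}$. This is due to Caffarelli--Gidas--Spruck~\cite{CafGidSpr} for $p=2$, to Damascelli--Merch\'an--Montoro--Sciunzi~\cite{DamMerMonSci} and V\'etois~\cite{Vet} for $p<2$, and to Sciunzi~\cite{Sci} for $p>2$. Theorem~\ref{Th} shows that a bounded sequence of solutions cannot split into several such functions unless each sign occurs at least twice. This leads to our second corollary.

\begin{corollary}\label{Cor2}
Let $p\in(1,n)$. There exists $\delta=\delta(n,p)>0$ with the following property. If $(u_k)_k$ is a sequence of nontrivial solutions of \eqref{Eq1} such that $E(u_k)\le3E_0+\delta$, then there exist $\mu_k>0$ and $x_k\in\R^n$ such that a subsequence of $\mu_k^a\,u_k(x_k+\mu_k\,\cdot)$ converges strongly in $D^{1,p}(\R^n)$.
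\end{corollary}

One reason to locate the energies of the solutions of \eqref{Eq1} is that they govern the levels at which critical problems lose compactness (see Mercuri--Willem~\cite{MerWil}). On domains with boundary, one also has to consider the Dirichlet problem in a half-space. It is conjectured in~\cite{FarMerWil} that this problem has no nontrivial solution of finite energy. The obstacle is that unique continuation is not known when $p\ne2$ and $n\ge3$; see Mercuri~\cite{Mer} for the planar and axially symmetric cases. We do not settle this conjecture. However, such a solution extends by zero to a solution of \eqref{Eq1} (see~\cite{FarMerWil}), which changes sign by the strong maximum principle. Thus Theorem~\ref{Th} applies to it, and the conjecture holds up to an energy strictly greater than $2E_0$.

\smallskip
To prove Theorem~\ref{Th}, we show that if the restriction of $u$ to a nodal domain $\Omega$ is very close to a bubble, then $\Omega=\R^n$. Section~\ref{Sec2} gathers the local estimates that we need. In Section~\ref{Sec3}, we rule out small holes in $\Omega$: the flux into a hole is bounded from below by its capacity, whereas the Pohozaev identity forces it to be much smaller. In Section~\ref{Sec4}, we establish decay estimates which show that the first hole has to be small relative to its distance from the bubble. Theorem~\ref{Th} and its corollaries are proved in Section~\ref{Sec5}.

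The use of the Pohozaev identity around a bubble goes back to Schoen's analysis of the Yamabe equation (see Li--Zhu~\cite{LiZhu}). It has been applied to sign-changing solutions with bounded negative part by Premoselli--V\'etois~\cite{PreVet} when $p=2$, and to positive solutions of critical $p$--Laplace equations by Qin--Zhang~\cite{QinZha}. In our situation, nothing is known about $u$ outside $\Omega$ except its total energy.

\section{Local regularity results}\label{Sec2}

Unless otherwise stated, $C$ and $c$ denote positive constants which depend only on $n$ and $p$ and may change from line to line. We write $B(x,r)$ for the open ball of center $x$ and radius $r$, and $X(\xi):=|\xi|^{p-2}\xi$.

\smallskip
We begin with classical estimates of Serrin~\cite{Ser} and Trudinger~\cite{Tru1}. Let $v$ be a nonnegative, bounded function in $W^{1,p}(B(x,r))$ and let $\Lambda>0$. With constants which also depend on $\Lambda$, we have:
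\begin{itemize}
\item[(H1)] if $-\Delta_pv\le\Lambda r^{-p}v^{p-1}$, then
$\sup_{B(x,r/2)}v\le C\big(r^{-n}\int_{B(x,r)}v^p\big)^{1/p}$;
\item[(H2)] if $|\Delta_pv|\le\Lambda r^{-p}v^{p-1}$, then
$\sup_{B(x,r/2)}v\le C\inf_{B(x,r/2)}v$;
\item[(H3)] if $\Delta_pv\le\Lambda r^{-p}v^{p-1}$, then
$\big(r^{-n}\int_{B(x,r/3)}v^{p-1}\big)^{1/(p-1)}\le C\inf_{B(x,r/3)}v$.
\end{itemize}
Moreover, by DiBenedetto~\cite{DiB} and Tolksdorf~\cite{Tol}, there exists $\alpha=\alpha(n,p)\in(0,1)$ such that any $v\in W^{1,p}(B(x,r))$ with $|\Delta_pv|\le\Lambda$ satisfies
\begin{multline}\label{Reg}
\|\nabla v\|_{L^\infty(B(x,r/2))}+r^\alpha[\nabla v]_{C^{0,\alpha}(B(x,r/2))}\\
\le C\Big(r^{-n}\int_{B(x,r)}|\nabla v|^p\Big)^{1/p}+C(\Lambda r)^{1/(p-1)},
\end{multline}
where $C=C(n,p)$. By Caccioppoli's inequality, the first term on the right can be replaced by $Cr^{-1}\|v\|_{L^\infty(B(x,r))}$.

\smallskip
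It is convenient to consider, for $\lambda\in(0,1]$, the problem
\begin{equation}\label{EqL}
-\Delta_pu=\lambda|u|^{p^*-2}u\quad\text{in }\R^n,\qquad u\in D^{1,p}(\R^n).
\end{equation}
If $u$ solves \eqref{EqL}, then $\lambda^{a/p}u$ solves \eqref{Eq1}. Conversely, if $u$ solves \eqref{Eq1}, $z\in\R^n$, and $r\ge1$, then
\begin{equation}\label{Scal}
\widetilde u(x):=r^bu(z+rx)
\end{equation}
solves \eqref{EqL} with $\lambda=r^{-p'}$, and $\lambda^{n/p}\int_{\R^n}|\widetilde u|^{p^*}dx=E(u)$.

\begin{lemma}\label{Lem1}
Let $u$ be a solution of \eqref{EqL}.
\begin{enumerate}
\item[(i)] We have $u\in C^1(\R^n)\cap W^{1,\infty}(\R^n)$, and $|x|^bu(x)$ is bounded.
\item[(ii)] On any sphere $S=\partial B(y,r)$, with outward normal derivative $\partial_r$,
\begin{equation}\label{Poh}
\int_S\Big(|\nabla u|^{p-2}\partial_ru\,(r\partial_ru+au)-\frac rp|\nabla u|^p+\frac{\lambda r}{p^*}|u|^{p^*}\Big)=0\,.
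\end{equation}
\item[(iii)] If $\mathcal O$ is a union of nodal domains of $u$, then $v:=|u|\mathbf 1_{\mathcal O}$ is Lipschitz, belongs to $D^{1,p}(\R^n)$, and satisfies
$$\int_{\R^n}|\nabla v|^pdx=\lambda\int_{\R^n}v^{p^*}dx\quad\text{and}\quad-\Delta_pv\le\lambda v^{p^*-1}\quad\text{in }\R^n.$$
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem1}]
Part (i) is contained in V\'etois~\cite[Theorem~1.1 and Lemma~2.1]{Vet}. Part (ii) is the Pohozaev identity on $B(y,r)$, which holds for $C^1$--solutions by Degiovanni--Musesti--Squassina~\cite{DegMusSqu}, combined with the identity obtained by multiplying \eqref{EqL} by $u$.

As for (iii), since $u=0$ on $\partial\mathcal O$, the function $u\mathbf 1_{\mathcal O}$ is Lipschitz with gradient $\mathbf 1_{\mathcal O}\nabla u$. Using it as a test function gives the equality. For the inequality, we test \eqref{EqL} with $\phi\operatorname{sgn}(u)\min(v/T,1)$, where $0\le\phi\in C^\infty_c(\R^n)$. We discard the nonnegative term $T^{-1}\int_{\{0<v<T\}}\phi|\nabla u|^pdx$ and let $T\to0$.
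\end{proof}

We also need the following standard small energy estimate, whose proof follows Trudinger~\cite{Tru2}.

\begin{lemma}\label{Lem2}
There exists $\eps_0=\eps_0(n,p)>0$ such that if $v\ge0$ is Lipschitz, $-\Delta_pv\le v^{p^*-1}$ in $B(x,r)$, and $\int_{B(x,r)}v^{p^*}\le\eps_0$, then
$$\sup_{B(x,r/2)}v\le Cr^{-a}\|v\|_{L^{p^*}(B(x,r))}.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem2}]
We may assume that $r=1$. Let $q:=p^*/p$ and let $\chi\in C_c^\infty(B(x,1))$ be nonnegative and equal to $1$ on $B(x,3/4)$. Testing with $\chi^pv^{p^*-p+1}$ gives
$$\int|\nabla(\chi v^q)|^p\le C\int|\nabla\chi|^pv^{p^*}+C\int v^{p^*-p}(\chi v^q)^p.$$
By the H\"older and Sobolev inequalities, the last term is absorbed by the left-hand side if $\eps_0$ is small. Hence $v^{p^*-p}$ is bounded in $L^{qn/p}(B(x,3/4))$. Since $q>1$, the conclusion follows from Serrin~\cite[Theorem~1]{Ser}.
\end{proof}

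\section{Nonexistence of small holes}\label{Sec3}

The next lemma is the main step in the proof of Theorem~\ref{Th}.

\begin{lemma}\label{Lem3}
For any $L\ge1$ and $\theta>0$, there exists $N_0=N_0(n,p,L,\theta)$ with the following property. Let $K\ge2$ be an integer, $\lambda\in(0,1]$, and $u$ be a solution of \eqref{EqL} such that
$$\lambda^{n/p}\int_{\R^n}|u|^{p^*}dx\le K\eps_0\,.$$
Let $\Omega$ be a connected component of $\{u>0\}$ and $V:=u\mathbf 1_\Omega$. Assume that $V\le L$ in $B(0,1)$ and
\begin{equation}\label{Lem3Eq1}
\meas\big(\{V<1/L\}\cap B(0,1)\big)\le\min\big(K^{-N_0},\lambda^\theta\big).
\end{equation}
Then $0\in\Omega$.
\end{lemma}

Throughout this section, we work under the assumptions of Lemma~\ref{Lem3}. The constants may depend on $L$ and $\theta$, but not on $K$, $\lambda$, or $N_0$. Since $K\ge2$, we can write $K^C$ in place of $CK^C$. We set
$$\rho_0:=\min\big(K^{-N_0},\lambda^\theta\big)^{1/n},\qquad\tau:=\frac1{16n}\,,\qquad\ell:=\frac1{30K}\,.$$
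For $0<\rho\le\rho_0$, we have
\begin{equation}\label{Small}
2\le K\le\rho^{-n/N_0}\quad\text{and}\quad\lambda^{-1}\le\rho^{-n/\theta}.
\end{equation}
In particular, for fixed $C,c>0$, the quantity $K^C\rho^c$ is as small as we wish when $N_0$ is large. We use this finitely many times without further notice.

\smallskip
We first show that the complement of $\Omega$ has no long and thin parts.

\begin{lemma}\label{Lem4}
If $N_0$ is large enough, then for any $\rho\in(0,\rho_0]$, there exists a set $Y$ of at most $K$ points such that every point $x\in B(0,3/4)$ which satisfies
\begin{equation}\label{Lem4Eq1}
\meas\big(B(x,\ell)\setminus\Omega\big)\le\rho^n\quad\text{and}\quad\dist(x,Y)\ge\rho^{1-2\tau}
\end{equation}
belongs to $\Omega$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem4}]
Let $\sigma:=\rho^{1-\tau}$ and $d:=\rho^{1-2\tau}$, so that $4K\sigma\le d\le\ell/4$. Take a maximal family of disjoint balls of radius $\sigma$ on each of which $\lambda^{n/p}\int|u|^{p^*}>\eps_0$, and let $Y$ be the set of their centers. It has at most $K$ elements. Let $x\in B(0,3/4)$ satisfy \eqref{Lem4Eq1}, and let $Z:=|u|-V$.

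We first bound $Z$ by a growth argument in thin sets, of the type used by Landis~\cite{Lan}. Let $z\in B(x,\ell/2)$ be such that $\dist(z,Y)\ge2\sigma$. By maximality and Lemma~\ref{Lem1}~(iii), we can apply Lemma~\ref{Lem2} to $\lambda^{a/p}Z$ in $B(z,\sigma)$. Thus
$$Z\le C\lambda^{-a/p}\sigma^{-a}\quad\text{and}\quad-\Delta_pZ\le C\sigma^{-p}Z^{p-1}\quad\text{in }B(z,\sigma/2).$$
Since $Z=0$ in $\Omega$, it follows from (H1) and \eqref{Lem4Eq1} that
$$Z(z')\le C(\rho/r)^{n/p}\sup_{B(z',r)}Z\quad\text{whenever }B(z',r)\subset B(z,\sigma/2).$$
We let $r$ be the multiple of $\rho$ for which $C(\rho/r)^{n/p}=1/2$, and we iterate this inequality $\lfloor\sigma/(2r)\rfloor$ times. In view of \eqref{Small}, we obtain
\begin{equation}\label{Lem4Eq2}
Z(z)\le C\rho^{-C}\exp(-c\rho^{-\tau})\le\zeta:=\exp(-\rho^{-\tau/2}).
\end{equation}

Next, we choose a ray from $x$ which avoids $Y$. Take $K+1$ equally spaced unit vectors in a plane. Each vector $y-x$, $y\in Y$, makes an angle less than $\pi/(K+1)$ with at most one of them. Hence one of them, say $e$, makes an angle at least $\pi/(K+1)$ with all the vectors $y-x$. Since $\sin(\pi/(K+1))\ge1/K$, we get
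$$\dist(x+te,Y)\ge2r(t)\quad\text{for all }t\ge0,\quad\text{where }r(t):=\frac{\max(t,d)}{2K}\,.$$
For $0\le t\le\ell/4$, the ball $B(x+te,r(t))$ is contained in $B(x,\ell/2)$, and its distance to $Y$ is at least $2\sigma$. By \eqref{Lem4Eq2}, we have $-\zeta\le u\le L$ in this ball. Therefore $w:=u+2\zeta$ satisfies $w\ge|u|$ and $|\Delta_pw|\le Cw^{p-1}$ there.

The ball $B(x+\ell e/4,r(\ell/4)/2)$ has radius $1/(480K^2)$. By \eqref{Lem3Eq1}, it contains a point where $V\ge1/L$. It can be joined to $x$ by a chain of at most $CK\log(1/\rho)$ overlapping balls of the form $B(x+te,r(t)/2)$. By (H2), on the union of these balls we have
$$w\ge L^{-1}\exp\big(-CK\log(1/\rho)\big)>2\zeta,$$
where we used that $K\le\rho^{-\tau/4}$. This union is thus a connected subset of $\{u>0\}$ which meets $\Omega$ and contains $x$. Hence $x\in\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem3}]
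We assume that $0\notin\Omega$, and we reach a contradiction in four steps.

\smallskip\noindent
{\it Step 1: choice of a hole and of an annulus around it.}
By \eqref{Lem3Eq1} and Lemma~\ref{Lem4} with $\rho=\rho_0$, the set $B(0,3/4)\setminus\Omega$ is covered by $K$ balls of radius $\ell$. Since $6K\ell<1/4$, there exists $t\in(1/4,1/2)$ such that $\{t\le|x|\le t+4\ell\}\subset\Omega$. We define
$$B:=B(0,t+4\ell),\qquad H:=B\setminus\Omega,\qquad\rho:=\meas(H)^{1/n}\le\rho_0\,.$$
The set $H$ is a compact subset of $B(0,t)$. If $\rho=0$, then $u\ge0$ in $B$, so that $u>0$ in $B$ by (H2), and $0\in\Omega$. Hence $\rho>0$.

We apply Lemma~\ref{Lem4} again, now with this value of $\rho$. It gives a set $Y$ of at most $K$ points such that
$$H\subset\bigcup_{y\in Y}B(y,d),\quad\text{where }d:=\rho^{1-2\tau}.$$
We discard the balls which do not meet $H$, and we choose $y_0\in Y$ such that
\begin{equation}\label{Lem3Eq2}
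\meas\big(H\cap B(y_0,d)\big)\ge\rho^n/K\,.
\end{equation}
Let $s:=\rho^{1-p/(2n)}$ and $\eta:=(n-p)/(4n)$. From the value of $\tau$, we get
\begin{equation}\label{Lem3Eq3}
(d/s)^a\le\rho^\eta,\quad s\le\rho^\eta,\quad\rho^\eta d^{n-p}=\rho^{n-p+\eta/2},\quad s^n\le\rho^{n-p+\eta/2}.
\end{equation}
Moreover, $d\le s/(16K)$ and $3s\le\rho_0^{1/2}\le\ell$. There exists $r_0\in[s,2s]$ such that $\big||y-y_0|-r_0\big|\ge s/(4K)$ for all $y\in Y$. The annulus
$$D:=\Big\{x\in\R^n:\ \big||x-y_0|-r_0\big|<\frac s{16K}\Big\}$$
then satisfies $\dist(D,H)\ge s/(8K)$.

\smallskip\noindent
{\it Step 2: the energy of $V$ in $D$.}
By Lemma~\ref{Lem1}~(iii),
$$\nu:=\Delta_pV+\lambda V^{p^*-1}$$
is a nonnegative Radon measure, and it vanishes in $\Omega$. For $y\in Y$, Caccioppoli's inequality gives $\int_{B(y,2d)}|\nabla V|^p\le Cd^{n-p}$. Testing $\nu$ with a cutoff function, we deduce that $\nu(B(y,d))\le Cd^{n-p}$. Hence $\nu(B)\le CKd^{n-p}$.

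Let $h\in V+W_0^{1,p}(B)$ be the solution of $-\Delta_ph=\lambda V^{p^*-1}$ in $B$. By the comparison principle, $V\le h\le C$. Since $B(y_0,2\ell)\subset B$, it follows from \eqref{Reg} that $|\nabla h|\le CK$ in $B(y_0,\ell)$. We define
$$w:=h-V\quad\text{and}\quad J:=\big(X(\nabla h)-X(\nabla V)\big)\cdot\nabla w\ge0\,.$$
Young's inequality yields
\begin{equation}\label{Lem3Eq4}
|\nabla V|^p\le C\big(J+|\nabla h|^p\big)\le C(J+K^p)\quad\text{in }B(y_0,\ell).
\end{equation}
As is usual for equations with measure data (see Boccardo--Gallou\"et~\cite{BocGal}), we test $\Delta_pV-\Delta_ph=\nu$ with the truncation $\min((w-k)_+,T)$, where $k\ge0$ and $T>0$. Since $J=0$ a.e.\ on each level set of $w$, we find
\begin{equation}\label{Lem3Eq5}
\int_{\{k\le w\le k+T\}}J\,dx\le T\nu(B)\le CTKd^{n-p}.
\end{equation}

We first use \eqref{Lem3Eq5} with $k=0$ and $T=C$. Together with \eqref{Lem3Eq4}, it gives
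\begin{equation}\label{Lem3Eq6}
\Big(r^{p-n}\int_{B(y_0,r)}|\nabla V|^pdx\Big)^{1/p}\le CK\big((d/r)^a+r\big)\quad\text{for }0<r\le\ell.
\end{equation}
For $x\in D$, the ball $B(x,s/(8K))$ lies in $\Omega\cap B(y_0,3s)$. Applying \eqref{Reg} in this ball, and then \eqref{Lem3Eq6} and \eqref{Lem3Eq3}, we obtain $s|\nabla V|\le K^C\rho^\eta$ in $D$. The same bound holds for $s|\nabla h|$. Any two points of $D$ are joined in $D$ by a path of length at most $Cs$, and so
\begin{equation}\label{Lem3Eq7}
\operatorname{osc}_DV+\operatorname{osc}_Dw\le K^C\rho^\eta.
\end{equation}
We now use \eqref{Lem3Eq5} a second time, with $k=\inf_Dw$ and $T=K^C\rho^\eta$. By \eqref{Lem3Eq4} and \eqref{Lem3Eq3}, we arrive at the improved estimate
\begin{equation}\label{Lem3Eq8}
\int_D|\nabla V|^pdx\le K^C\big(\rho^\eta d^{n-p}+s^n\big)\le K^C\rho^{n-p+\eta/2}.
\end{equation}

\smallskip\noindent
{\it Step 3: a lower bound for $V$ in $D$.}
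By \eqref{Lem3Eq1}, the mean value of $V$ on $B(y_0,\rho_0^{1/2})$ is at least $L^{-1}(1-C\rho_0^{n/2})$. We apply Poincar\'e's inequality and \eqref{Lem3Eq6} along dyadic radii between $3s$ and $\rho_0^{1/2}$. This shows that the mean values of $V$ on $B(y_0,\rho_0^{1/2})$ and $B(y_0,3s)$ differ by at most $CK(\rho^\eta+\rho_0^{1/2})$. Since $\meas(D)\ge cs^n/K$, the mean values of $V$ on $B(y_0,3s)$ and $D$ differ by at most $CK^2\rho^\eta$, for the same reason. In view of \eqref{Lem3Eq7}, it follows that
\begin{equation}\label{Lem3Eq9}
V\ge1/(2L)\quad\text{in }D.
\end{equation}

\smallskip\noindent
{\it Step 4: two estimates of the flux.}
Since $D$ has width $s/(8K)$, it contains a sphere $S=\partial B(y_0,r)$ such that
$$s\int_S|\nabla V|^p\le8K\int_D|\nabla V|^pdx\,.$$
Let $\overline V$ be the mean value of $V$ on $S$ and $I:=\int_S|\nabla V|^{p-2}\partial_rV$. We have $u=V$ near $S$. The identity \eqref{Poh} and Poincar\'e's inequality on $S$ give
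\begin{align*}
a\overline V\,|I|&\le Cs\int_S|\nabla V|^p+a\int_S|V-\overline V|\,|\nabla V|^{p-1}+Cs^n\\
&\le Cs\int_S|\nabla V|^p+Cs^n.
\end{align*}
By \eqref{Lem3Eq3}, \eqref{Lem3Eq8}, and \eqref{Lem3Eq9}, we deduce that
\begin{equation}\label{Lem3Eq10}
\nu(B(y_0,r))=I+\lambda\int_{B(y_0,r)}V^{p^*-1}dx\le K^C\rho^{n-p+\eta/2}.
\end{equation}

On the other hand, let $\phi:=(1/(4L)-V)_+\mathbf 1_{B(y_0,r)}$. By \eqref{Lem3Eq9}, this function is Lipschitz with compact support in $B(y_0,r)$. It equals $1/(4L)$ on $H\cap B(y_0,d)$. The definition of $\nu$, the Sobolev inequality, and \eqref{Lem3Eq2} yield
\begin{equation}\label{Lem3Eq11}
\nu(B(y_0,r))\ge\int\phi\,d\nu\ge\int|\nabla\phi|^pdx\ge cK^{-1}\rho^{n-p}.
\end{equation}
From \eqref{Lem3Eq10} and \eqref{Lem3Eq11}, we get $1\le K^C\rho^{\eta/2}$. This contradicts \eqref{Small} when $N_0$ is large, and Lemma~\ref{Lem3} is proved.
\end{proof}

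\section{Decay estimates near a bubble}\label{Sec4}

In this section, $u$ is a solution of \eqref{Eq1}, $\Omega$ is a connected component of $\{u>0\}$, and $V:=u\mathbf 1_\Omega$. All the constants depend only on $n$ and $p$; in particular, they are independent of $E(u)$. For $r>0$, we define
$$A(r):=\sup_{|x|\ge r}|x|^bV(x)\quad\text{and}\quad M(r):=\max_{|x|=r}|x|^bV(x).$$

\begin{lemma}\label{Lem5}
There exist $\eps_1>0$ and $r_1\ge4$ such that if $\|V-U\|_{L^{p^*}(\R^n)}\le\eps_1$, then
\begin{equation}\label{Lem5Eq1}
V(x)\le C(1+|x|)^{-b}\quad\text{for all }x\in\R^n
\end{equation}
and
\begin{equation}\label{Lem5Eq2}
A(r)\le\big(1+2r^{-1/2}\big)\max\big(M(r),\kappa/2\big)\quad\text{for all }r\ge r_1\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem5}]
If $\eps_1$ is small, then Lemma~\ref{Lem2} applies to $V$ in all balls of a fixed small radius, and so $V\le C$. Let $\beta:=(n+1)/(p^*-1)$. Since $b(p^*-1)=n+p'$, we have $\beta<b$, and
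$$-\Delta_p|x|^{-\beta}=c_\beta|x|^{-p-\beta(p-1)},\quad\text{where }c_\beta:=(p-1)(b-\beta)\beta^{p-1}>0\,.$$
By Lemma~\ref{Lem2} in the balls $B(x,|x|/2)$, we can fix $r'$ large and $\eps_1$ small so that
\begin{equation}\label{Lem5Eq3}
V(x)^{p^*-p}\le\tfrac12c_\beta|x|^{-p}\quad\text{for }|x|\ge r'.
\end{equation}
By Lemma~\ref{Lem1}~(i), the function $|x|^\beta V$ tends to $0$ at infinity, so it attains its maximum $T$ over $\{|x|\ge r'\}$. Suppose that $T>0$ and that $T$ is attained at a point $x_0$ with $|x_0|>r'$. Then $x_0\in\Omega$ and $T|x|^{-\beta}$ touches $u$ from above at $x_0$. In particular, $\nabla u(x_0)\ne0$, so $u$ is of class $C^2$ near $x_0$, and
$$V(x_0)^{p^*-1}=-\Delta_pu(x_0)\ge c_\beta|x_0|^{-p}V(x_0)^{p-1}.$$
This contradicts \eqref{Lem5Eq3}. Hence $T\le C$, and $-\Delta_pV\le C|x|^{-n-1}$ for $|x|>r'$.

Now let $\psi(x):=|x|^{-b}(1-|x|^{-1/2})$. For large $r=|x|$, we compute
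$$-\Delta_p\psi=r^{1-n}\frac d{dr}\Big(b-\big(b+\tfrac12\big)r^{-1/2}\Big)^{p-1}\ge cr^{-n-1/2}.$$
Thus, if $r_1$ is large, then $-\Delta_p(T\psi)\ge-\Delta_pV$ in $\{|x|>r_1\}$ for all $T\ge\kappa/2$. Given $r\ge r_1$, we take $T:=(1-r^{-1/2})^{-1}\max(M(r),\kappa/2)$. Since $V$ and $\psi$ vanish at infinity, the comparison principle gives $V\le T\psi$ in $\{|x|\ge r\}$. This proves \eqref{Lem5Eq2}. The case $r=r_1$ gives \eqref{Lem5Eq1}.
\end{proof}

The next lemma shows that as long as we stay inside $\Omega$, the function $V$ approaches a multiple of $|x|^{-b}$ at a polynomial rate.

\begin{lemma}\label{Lem6}
There exist $\eps_2\in(0,\eps_1]$, $r_2\ge r_1$, and $\theta_1\in(0,1/2]$ with the following property. If $\|V-U\|_{L^{p^*}(\R^n)}\le\eps_2$ and $B(0,R)\subset\Omega$ for some $R\ge8r_2$, then there exists $r\in(R/16,R/8]$ such that $r\ge r_2$, $\kappa/2\le A(r)\le C$, and
\begin{equation}\label{Lem6Eq1}
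|x|^bV(x)\ge A(r)-Cr^{-\theta_1}\quad\text{for }|x|=4r.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem6}]
Let $\varphi(t)$ be the mean value of $t^bV$ on $\partial B(0,t)$, and let
$$g(r):=A(r)-\varphi(2r)\ge0\,.$$
We consider a radius $r\in[r_1,R/8]$ such that $\varphi(2r)\ge\kappa/2$, and we estimate $g(2r)$ in terms of $g:=g(r)$. By \eqref{Lem5Eq1}, we have $\kappa/2\le A(r)\le C$. We set
\begin{equation}\label{Lem6Eq2}
v(x):=r^bV(rx),\qquad\Psi(x):=A(r)|x|^{-b},\qquad\lambda:=r^{-p'}.
\end{equation}
Then $-\Delta_pv=\lambda v^{p^*-1}$ in $B(0,8)$. By \eqref{Lem5Eq1} and \eqref{Reg}, the function $v$ is bounded in $C^{1,\alpha}(\{1\le|x|\le7\})$. Since $\Psi$ is $p$--harmonic, in this annulus the difference $\gamma:=\Psi-v$ is a nonnegative solution of
$$\divergence(Q\nabla\gamma)=\lambda v^{p^*-1},\quad\text{where }Q:=\int_0^1DX(\nabla v+t\nabla\gamma)\,dt\,.$$
The eigenvalues of $Q$ are comparable to $(|\nabla\Psi|+|\nabla v|)^{p-2}$, hence to $1$. The mean value of $\gamma$ on $\partial B(0,2)$ is $2^{-b}g$. The Harnack inequality for linear equations (see Gilbarg--Trudinger~\cite[Theorems~8.17 and~8.18]{GilTru}) therefore gives
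\begin{equation}\label{Lem6Eq3}
cg-C\lambda\le\gamma\le C(g+\lambda)\quad\text{for }5/4\le|x|\le6\,.
\end{equation}
In particular, $M(2r)\le A(r)-cg+C\lambda$. Since $M(2r)\ge\varphi(2r)\ge\kappa/2$, we infer from \eqref{Lem5Eq2} that
\begin{equation}\label{Lem6Eq4}
A(2r)\le A(r)-cg+Cr^{-1/2}.
\end{equation}

Assume in addition that $g$ and $\lambda$ are small. Interpolating between \eqref{Lem6Eq3} and the $C^{1,\alpha}$--bound, we get $|\nabla\gamma|\le|\nabla\Psi|/2$ for $5/4\le|x|\le6$. Then $Q$ is bounded in $C^{0,\alpha}$ in this annulus, and the Schauder estimate~\cite[Theorem~8.32]{GilTru} gives $|\nabla\gamma|\le C(g+\lambda)$ for $2\le|x|\le4$.

We apply \eqref{Poh} on $\partial B(0,t)$, where $2\le t\le4$. The tangential gradient of $v$ is $O(g+\lambda)$, and it enters $|\nabla v|$ quadratically. Since $a=(p-1)b/p$, we obtain
$$\int_{\partial B(0,t)}|\partial_rv|^{p-2}\partial_rv\,(t\partial_rv+bv)=O(g^2+\lambda).$$
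Here $t\partial_rv+bv=-(t\partial_r\gamma+b\gamma)=O(g+\lambda)$. We may thus replace the factor $|\partial_rv|^{p-2}\partial_rv$ by the constant $|\partial_r\Psi|^{p-2}\partial_r\Psi$, whose absolute value is comparable to $1$. It follows that
$$\frac d{dt}\,\varphi(tr)=\frac{t^{b-1}}{|\partial B(0,t)|}\int_{\partial B(0,t)}(t\partial_rv+bv)=O(g^2+\lambda),$$
and hence
\begin{equation}\label{Lem6Eq5}
|\varphi(4r)-\varphi(2r)|\le C\big(g(r)^2+r^{-p'}\big).
\end{equation}
By \eqref{Lem6Eq4} and \eqref{Lem6Eq5}, there exist $g_0,C_1>0$ and $q\in(0,1)$ such that
\begin{equation}\label{Lem6Eq6}
g(2r)\le q\,g(r)+C_1r^{-1/2}
\end{equation}
whenever $r$ is large, $r\le R/8$, $\varphi(2r)\ge\kappa/2$, and $g(r)\le g_0$.

We fix $\theta_1\in(0,1/2]$ such that $q<2^{-\theta_1}$. We then choose successively $g_1\in(0,g_0]$ small, $r_2$ large with $C_1r_2^{-1/2}\le(2^{-\theta_1}-q)g_1$, and $\eps_2$ small. By \eqref{Reg}, we have $|\nabla V|\le C$ in $B(0,4r_2)$, so $V$ is uniformly close to $U$ in $B(0,3r_2)$ when $\eps_2$ is small. Since $|x|^bU(x)\to\kappa$ at infinity, \eqref{Lem5Eq2} allows us to arrange that
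$$g(r_2)\le g_1\quad\text{and}\quad\varphi(2r_2)\ge3\kappa/4\,.$$
By induction, \eqref{Lem6Eq5} and \eqref{Lem6Eq6} then give
$$g(2^jr_2)\le2^{-j\theta_1}g_1\quad\text{and}\quad\varphi(2^{j+1}r_2)\ge3\kappa/4-C\big(g_1^2+r_2^{-p'}\big)\ge\kappa/2$$
for all integers $j\ge0$ such that $2^jr_2\le R/8$. We let $r$ be the largest of these radii $2^jr_2$. Then \eqref{Lem6Eq1} follows from the upper bound in \eqref{Lem6Eq3}.
\end{proof}

We now propagate \eqref{Lem6Eq1} beyond the ball $B(0,R)$, where $V$ is only a subsolution. This is done by a quantitative form of Hopf's barrier argument.

\begin{lemma}\label{Lem7}
There exist $c_2,\theta_2>0$ such that, under the assumptions of Lemma~\ref{Lem6} and with the same $r$, the set
$$F:=\big\{x\in\R^n:\ 7\le|x|\le17\ \text{ and }\ r^bV(rx)<c_2\big\}$$
satisfies $\meas(F)\le Cr^{-\theta_2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lem7}]
We keep the notation \eqref{Lem6Eq2}. In $\{|x|>1\}$, we have $v\le\Psi$ and $-\Delta_pv\le C\lambda$. Let $c_2:=19^{-b}\kappa/4$, so that $\Psi\ge2c_2$ for $|x|\le19$. We may assume that $m:=\meas(F)>0$. We set $s:=c_3m^{1/(p-1)}$, where $c_3>0$ is a small constant to be chosen. Since $m\le C$, the number $s$ is small with $c_3$, and we may assume that $s\le1/3$.

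By Fubini's theorem, there exists a point $y$ such that $6\le|y|\le18$ and $\meas(F\cap B(y,s))\ge cms^n$. In $B(y,3s)$, the function
$$w:=s+\sup_{B(y,3s)}\Psi-v$$
satisfies $w\ge s$ and $\Delta_pw\le C\le Cs^{-p}w^{p-1}$. Moreover, $w\ge c_2$ on $F\cap B(y,s)$. By (H3), we obtain $w\ge cm^{1/(p-1)}$ in $B(y,s)$. Hence, if $c_3$ is small,
\begin{equation}\label{Lem7Eq1}
\Psi-v\ge cm^{1/(p-1)}-Cs\ge s\quad\text{in }B(y,s).
\end{equation}

The annulus $G:=\{s<|x-y|<|y|-2\}$ is contained in $\{2<|x|<34\}$. For $k\ge1$, we define in $G$ the function
$$\Phi(x):=\Psi(x)-s^{k+3}\big(|x-y|^{-k}-(|y|-2)^{-k}\big).$$
By \eqref{Lem7Eq1}, we have $v\le\Phi$ on $\partial G$. We also have
$$|\nabla(\Phi-\Psi)|=ks^{k+3}|x-y|^{-k-1}\le ks^2\quad\text{in }G.$$
Assume that $ks^2\le\frac12\inf_G|\nabla\Psi|$. Since $\Delta_p\Psi=0$, we get
\begin{align*}
-\Delta_p\Phi&=s^{k+3}\tr\big(DX(\nabla\Phi)\,D^2|x-y|^{-k}\big)\\
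&\qquad-\tr\big((DX(\nabla\Phi)-DX(\nabla\Psi))\,D^2\Psi\big)\\
&\ge s^{k+3}(ck^2-Ck)\,|x-y|^{-k-2},
\end{align*}
where $c$ and $C$ do not depend on $k$ or $s$. We fix $k$ such that $ck^2-Ck\ge1$, and then $c_3$ so small that all the above requirements on $s$ are met. With these choices, $-\Delta_p\Phi\ge cs^{k+3}$ in $G$.

Consequently, either $s^{k+3}\le C\lambda$, or $-\Delta_p\Phi\ge-\Delta_pv$ in $G$. In the second case, $v\le\Phi$ in $G$ by the comparison principle. At the point $x_0:=4y/|y|\in G$, the estimate \eqref{Lem6Eq1} then gives
$$cs^{k+3}\le(\Psi-\Phi)(x_0)\le(\Psi-v)(x_0)\le Cr^{-\theta_1}.$$
In both cases $s^{k+3}\le Cr^{-\theta_1}$, which is the desired estimate with $\theta_2:=(p-1)\theta_1/(k+3)$.
\end{proof}

\section{Proof of Theorem~\ref{Th} and its corollaries}\label{Sec5}

We combine Lemmas~\ref{Lem3},~\ref{Lem5}, and~\ref{Lem7} with the quantitative Sobolev inequality of Cianchi--Fusco--Maggi--Pratelli~\cite[Theorem~1]{CiaFusMagPra}. The latter states that there exist $c,\omega>0$, depending only on $n$ and $p$, such that
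\begin{equation}\label{CFMP}
\frac{\|\nabla f\|_{L^p}}{E_0^{1/n}\|f\|_{L^{p^*}}}\ge1+c\,\bigg(\inf_W\frac{\|f-W\|_{L^{p^*}}}{\|f\|_{L^{p^*}}}\bigg)^\omega
\end{equation}
for all nonzero $f\in D^{1,p}(\R^n)$. The infimum is taken over all multiples $W$ of bubbles such that $\|W\|_{L^{p^*}}=\|f\|_{L^{p^*}}$.

\begin{proof}[Proof of Theorem~\ref{Th}]
Changing $u$ into $-u$ if necessary, we assume that $u>0$ in $\Omega$, and we set $V:=u\mathbf 1_\Omega$. Let $K$ be the smallest integer such that $K\ge\max(2,E(u)/\eps_0)$. Since $E(u)\ge E_0$, we have $K\le CE(u)$. We claim that there exists $N_1=N_1(n,p)$ such that
\begin{equation}\label{ThEq2}
\|V-U_{\mu,x_0}\|_{L^{p^*}(\R^n)}>K^{-N_1}\quad\text{for all }\mu>0\text{ and }x_0\in\R^n.
\end{equation}

Suppose that \eqref{ThEq2} fails. By the invariance of \eqref{Eq1} under translations and dilations, we may assume that $\|V-U\|_{L^{p^*}}\le K^{-N_1}$. We take $N_1$ so large that $2^{-N_1}\le\eps_2$. Since $u$ changes sign, the closed set $\R^n\setminus\Omega$ is not empty. Let $z$ be a point of this set which is closest to $0$, and $R:=|z|$.

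We apply Lemma~\ref{Lem3} to the function $\widetilde u$ in \eqref{Scal} and to $\widetilde V(x):=r^bV(z+rx)$, for a suitable $r\ge1$ and with $\lambda=r^{-p'}$. We take $\theta:=\theta_2/(2p')$ and a constant $L=L(n,p)\ge\max(1,1/c_2)$ which is large enough for the pointwise bounds below. This determines $N_0$. We then choose $N_2=N_2(n,p)$ large, and finally $N_1$.

\smallskip\noindent
{\it Case 1: $R\ge K^{N_2}$.} If $N_2$ is large, then $R\ge8r_2$, and we let $r$ be given by Lemma~\ref{Lem6}. Since $8\le|z|/r<16$, the ball $B(z/r,1)$ lies in $\{7\le|x|\le17\}$. By \eqref{Lem5Eq1}, we have $\widetilde V\le L$ in $B(0,1)$. Since $r>K^{N_2}/16$, Lemma~\ref{Lem7} gives
$$\meas\big(\{\widetilde V<1/L\}\cap B(0,1)\big)\le Cr^{-\theta_2}\le r^{-\theta_2/2}=\lambda^\theta\le K^{-N_0}$$
provided that $N_2$ is large.

\smallskip\noindent
{\it Case 2: $R<K^{N_2}$.} We let $r:=1+R/2$. For $x\in B(z,r)$, we have $r/2\le1+|x|\le3r$. Hence $r^bV\le L$ and $r^bU\ge2/L$ in $B(z,r)$. By Chebyshev's inequality,
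$$\meas\big(\{\widetilde V<1/L\}\cap B(0,1)\big)\le L^{p^*}r^{bp^*-n}K^{-p^*N_1}.$$
Since $r\le2K^{N_2}$, the right-hand side is at most $\min(K^{-N_0},\lambda^\theta)$ provided that $N_1$ is large.

\smallskip
In both cases, Lemma~\ref{Lem3} yields $z\in\Omega$, a contradiction. This proves \eqref{ThEq2}.

Now we write $\int_\Omega|\nabla u|^pdx=(1+\eps)E_0$. By Lemma~\ref{Lem1}~(iii), the left-hand side of \eqref{CFMP} for $f=V$ equals $(1+\eps)^{1/n}$. In particular $\eps\ge0$, and we may assume that $\eps\le1$. The competitors in \eqref{CFMP} are the functions $\pm(1+\eps)^{1/p^*}U_{\mu,x_0}$. Since $V\ge0$, it suffices to consider the positive ones. Therefore \eqref{CFMP} and \eqref{ThEq2} give
$$K^{-N_1}\le\inf_{\mu,x_0}\|V-U_{\mu,x_0}\|_{L^{p^*}}\le C\big(\eps^{1/\omega}+\eps\big).$$
Since $K\le CE(u)$, we obtain \eqref{ThEq} with $N:=N_1\max(1,\omega)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
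Let $c_1:=\min\big(E_0,c_0(2E_0)^{-N}\big)$. If $E(u)\ge2mE_0$, then the estimate is clear. Otherwise, it follows by adding the inequalities \eqref{ThEq} for $m$ distinct nodal domains.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor2}]
Let $\delta:=\min\big(E_0/2,c_0(4E_0)^{-N}\big)$ and $u^\pm:=\max(\pm u,0)$. By Theorem~\ref{Th} and Lemma~\ref{Lem1}~(iii), every sign-changing solution $u$ of \eqref{Eq1} with $E(u)\le4E_0$ satisfies
\begin{equation}\label{Cor2Eq1}
\int_{\R^n}(u^\pm)^{p^*}dx\ge E_0+\delta\,.
\end{equation}

We apply the profile decomposition of Solimini~\cite{Sol} to $(u_k)_k$. Up to a subsequence, it provides functions $v_i\in D^{1,p}(\R^n)$ with $\sum_iE(v_i)\le3E_0+\delta$ and pairwise diverging sequences of rescalings such that
$$u_k-\sum_i\mu_{i,k}^{-a}\,v_i\big((\cdot-x_{i,k})/\mu_{i,k}\big)\longrightarrow0\quad\text{in }L^{p^*}(\R^n).$$
Moreover, $v_i$ is the weak limit of $\mu_{i,k}^au_k(x_{i,k}+\mu_{i,k}\,\cdot)$. By Lemma~\ref{Lem2} and \eqref{Reg}, a subsequence of these functions converges locally in $C^1$ outside a finite set. Thus the gradients converge a.e., and $v_i$ solves \eqref{Eq1}. Since a nontrivial solution has energy at least $E_0$, the number $m$ of nonzero profiles satisfies $1\le m\le3$. Since the rescalings diverge from each other,
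\begin{equation}\label{Cor2Eq2}
\int_{\R^n}(u_k^\pm)^{p^*}dx\longrightarrow\sum_{i=1}^m\int_{\R^n}(v_i^\pm)^{p^*}dx\,.
\end{equation}

Assume that $m\ge2$. No profile changes sign, since otherwise \eqref{Cor2Eq1} would give $\sum_iE(v_i)\ge3E_0+2\delta$. By the classification recalled in Section~\ref{Sec1}, each $v_i$ is a bubble up to sign. Hence $E(u_k)\to mE_0>E_0$, and by the same classification, $u_k$ changes sign for large $k$. As $m\le3$, one of the two signs occurs at most once among the profiles. For this sign, the limit in \eqref{Cor2Eq2} is at most $E_0$, which contradicts \eqref{Cor2Eq1}.

Therefore $m=1$. The rescaled sequence converges weakly to $v_1$, and $E(u_k)\to E(v_1)$ by \eqref{Cor2Eq2}. Since $D^{1,p}(\R^n)$ is uniformly convex, the convergence is strong.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlmWan} S.~Almaraz and S.~Wang, \emph{Energy bounds of sign-changing solutions to Yamabe equations on manifolds with boundary}, arXiv:2205.06588.

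\bibitem{Aub} T.~Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. \textbf{11} (1976), 573--598.

\bibitem{BocGal} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. \textbf{87} (1989), 149--169.

\bibitem{CafGidSpr} L.~Caffarelli, B.~Gidas, and J.~Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{CiaFusMagPra} A.~Cianchi, N.~Fusco, F.~Maggi, and A.~Pratelli, \emph{The sharp Sobolev inequality in quantitative form}, J. Eur. Math. Soc. \textbf{11} (2009), 1105--1139.

\bibitem{ClaLop} M.~Clapp and L.~Lopez Rios, \emph{Entire nodal solutions to the pure critical exponent problem for the $p$-Laplacian}, J. Differential Equations \textbf{265} (2018), 891--905.

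\bibitem{DamMerMonSci} L.~Damascelli, S.~Merch\'an, L.~Montoro, and B.~Sciunzi, \emph{Radial symmetry and applications for a problem involving the $-\Delta_p(\cdot)$ operator and critical nonlinearity in $\R^N$}, Adv. Math. \textbf{265} (2014), 313--335.

\bibitem{DegMusSqu} M.~Degiovanni, A.~Musesti, and M.~Squassina, \emph{On the regularity of solutions in the Pucci--Serrin identity}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 317--334.

\bibitem{DelMusPacPis} M.~del Pino, M.~Musso, F.~Pacard, and A.~Pistoia, \emph{Large energy entire solutions for the Yamabe equation}, J. Differential Equations \textbf{251} (2011), 2568--2597.

\bibitem{DiB} E.~DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{Din} W.~Y.~Ding, \emph{On a conformally invariant elliptic equation on $\R^n$}, Comm. Math. Phys. \textbf{107} (1986), 331--335.

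\bibitem{FarMerWil} A.~Farina, C.~Mercuri, and M.~Willem, \emph{A Liouville theorem for the $p$-Laplacian and related questions}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No.~153.

\bibitem{GilTru} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Lan} E.~M.~Landis, \emph{Second order equations of elliptic and parabolic type}, Transl. Math. Monogr., vol.~171, Amer. Math. Soc., Providence, 1998.

\bibitem{LiZhu} Y.~Y.~Li and M.~Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. \textbf{1} (1999), 1--50.

\bibitem{Mer} C.~Mercuri, \emph{Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane}, arXiv:2609.34204; \emph{II: the degenerate elliptic case and higher dimensions}, arXiv:2611.06694.

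\bibitem{MerWil} C.~Mercuri and M.~Willem, \emph{A global compactness result for the $p$-Laplacian involving critical nonlinearities}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 469--493.

\bibitem{MusWei} M.~Musso and J.~Wei, \emph{Nondegeneracy of nonradial nodal solutions to Yamabe problem}, arXiv:1406.5938.

\bibitem{PreVet} B.~Premoselli and J.~V\'etois, \emph{Compactness of sign-changing solutions to scalar curvature-type equations with bounded negative part}, J. Differential Equations \textbf{266} (2019), 7416--7458.

\bibitem{QinZha} G.~Qin and Y.~R.-Y.~Zhang, \emph{A Pohozaev-type neck proof of a conditional Harnack inequality in the critical $p$-Laplacian setting}, arXiv:2606.05990.

\bibitem{Sci} B.~Sciunzi, \emph{Classification of positive $\mathcal D^{1,p}(\R^N)$-solutions to the critical $p$-Laplace equation in $\R^N$}, Adv. Math. \textbf{291} (2016), 12--23.

\bibitem{Ser} J.~Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. \textbf{111} (1964), 247--302.

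\bibitem{Sol} S.~Solimini, \emph{A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{12} (1995), 319--337.

\bibitem{Tal} G.~Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. \textbf{110} (1976), 353--372.

\bibitem{Tol} P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Tru1} N.~S.~Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. \textbf{20} (1967), 721--747.

\bibitem{Tru2} N.~S.~Trudinger, \emph{Remarks concerning the conformal deformation of Riemannian structures on compact manifolds}, Ann. Scuola Norm. Sup. Pisa \textbf{22} (1968), 265--274.

\bibitem{Vet} J.~V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations \textbf{260} (2016), 149--161.

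\bibitem{Wet} T.~Weth, \emph{Energy bounds for entire nodal solutions of autonomous superlinear equations}, Calc. Var. Partial Differential Equations \textbf{27} (2006), 421--437.

\end{thebibliography}

\end{document}
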